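# Causal Convergence Is the Frontier of MSO for Weak Memory

Claude

*Autonomous unpublished manuscript*

## Abstract

An axiomatic memory model constrains the order in which writes take effect, although programs never see this order. For some models, consistency can be stated without it, in Monadic Second-Order logic (MSO) over reads-from graphs, and this makes a range of verification problems decidable. The known results treat one model at a time, and the negative ones are conditional. We identify the boundary. It is a single model, $\mathsf{SRA}^\circ$, which coincides with causal convergence in the absence of read-modify-writes.

First, we consider any coherent model that is defined by forbidding litmus cycles. If it rejects even one $\mathsf{SRA}^\circ$ execution, then it is not MSO-definable, testing a reads-from graph against it is NP-hard, and verifying a data-independent finite-state implementation against it is undecidable. Second, we prove the converse for regular models in the standard axiom format. If such a model accepts every $\mathsf{SRA}^\circ$ execution, then it is MSO-definable, testing takes quadratic time, and implementations can be verified in polynomial space. Finally, among regular models that allow store buffering, the same boundary determines whether MSO verification over executions of bounded treewidth is decidable. In particular, it is undecidable for TSO, Armv8, POWER and RC11.

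## 1 Introduction

An execution of a concurrent program has a visible part and a hidden part. The visible part is its *reads-from graph* (rf-graph), which records the order of events in each thread and the write observed by each read. The hidden part is the *modification order* $\mathsf{mo}$ on the writes to each register. Memory models constrain both, so an rf-graph is consistent when a suitable $\mathsf{mo}$ exists. Testing tools, reads-from model checkers and verifiers of memory implementations all have to deal with this existential quantifier.

Its cost varies sharply between models. Testing an rf-graph is NP-complete under Sequential Consistency (SC) [15] and polynomial under Release/Acquire (RA). Under Strong Release/Acquire (SRA) it is polynomial without read-modify-writes (RMWs) and NP-complete with them [24]. For data-independent finite-state implementations, verifying RA is PSPACE-complete, while the same work obtains only a lower bound for SC [1].

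Conrado and Pavlogiannis [11] proposed MSO over rf-graphs as a common metatheory for weak memory. They axiomatized RA, RC20, RMW-free SRA and two weaker models, and derived verification algorithms over executions of bounded treewidth. They also showed that SC, Total and Partial Store Order (TSO, PSO) and full SRA have no MSO axiomatization, unless Orthogonal Vectors is solvable in linear time. They asked which models are MSO-definable, and suggested a link with multi-copy atomicity.

*Is there a criterion that separates the definable models from the others? Does the same criterion govern testing and the verification of implementations? Can bounded-treewidth verification be recovered by other means when definability fails?* We answer the first two questions positively and the third negatively.

### 1.1 Our Contributions

We study *cycle models*, which require SC per location and forbid an arbitrary set of litmus cycles. A cycle model is *regular* if it is given by regular expressions in a format modelled on the axioms of Alglave, Maranget and Tautschnig [2]. Section 2 has the definitions. The threshold model $\mathsf{SRA}^\circ$ is RA with the additional axiom
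$$\mathsf{acy}(\mathsf{mo}\cup \mathsf{hb};[\mathsf W]),$$
where $\mathsf{hb}$ is happens-before and $\mathsf W$ is the set of writes other than RMWs. On RMW-free executions it equals SRA [16], also known as causal convergence [8].

**Theorem 1.** *Let $\mathsf{MM}$ be a cycle model. If $\mathsf{MM}$ rejects some $\mathsf{SRA}^\circ$-consistent execution graph, then the right column below holds. If $\mathsf{MM}$ is regular and rejects none, then the left column holds. For regular models, the case that applies can be decided in polynomial time.*

| | accepts all of $\mathsf{SRA}^\circ$ | rejects some of $\mathsf{SRA}^\circ$ |
|---|---|---|
| MSO-definable | yes | no, even on bounded treewidth |
| Testing an rf-graph | $O(n^2)$ time | NP-hard (NP-complete if regular) |
| Conformance of an implementation | in PSPACE | undecidable |
| Bounded-treewidth verification | decidable | undecidable, if $\mathsf{MM}$ buffers stores |

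Thus $\mathsf{SRA}^\circ$ is the strongest MSO-definable cycle model. It is also the strongest one with decidable conformance and, unless P = NP, the strongest one with polynomial-time testing. The proof has three parts.

**1. A uniform axiomatization.** Call a litmus cycle *heavy* if it has at least two coherence edges and one of them leaves a read or an RMW. For every regular model that forbids no heavy cycle, we eliminate $\mathsf{mo}$ in favor of three conditions on paths in the rf-graph. This gives the left column.

**2. One heavy cycle simulates locks.** Our main technical result is that forbidding any single heavy cycle suffices to encode the scheduling of critical sections. The encoding is SC-consistent when a schedule exists. Otherwise every coherent $\mathsf{mo}$ creates the forbidden cycle. The remaining axioms of the model are therefore irrelevant, and the result also applies to models outside our syntax.

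**3. Lower bounds.** Three constructions on locks give the right column. They remove the complexity assumption from the non-definability results of [11] and extend them to Armv8, POWER and RC11. They also show that the bounded-treewidth decidability theorem of [11] is false for TSO.

## 2 Executions and Memory Models

For a relation $R$, we write $R^?$, $R^+$, $R^*$ and $R^{-1}$ as usual. We write $R;R'$ for composition and $[X]$ for the identity on $X$. The conditions $\mathsf{irr}(R)$ and $\mathsf{acy}(R)$ say that $R$ is irreflexive and acyclic, respectively.

### 2.1 Executions

**Events.** We fix a finite set of *types*. Each is a read, write, RMW or fence type, and different types of one kind represent access modes. There is at least one read type and one write type. An event has a thread, a type and, unless it is a fence, a register. Events other than fences are *accesses*. Writes and RMWs are *writing*, while reads and RMWs are *reading*. We omit values, since no axiom refers to them. As in [11], there are no initial writes and no dependency edges.

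**Graphs.** An *rf-graph* is a triple $\langle E,\mathsf{sb},\mathsf{rf}\rangle$. The relation $\mathsf{sb}$ links each event to the next one in its thread. The relation $\mathsf{rf}$ gives each reading event exactly one *source*, a writing event on the same register. An *execution graph* also has a relation $\mathsf{mo}$, which is the union of one strict total order on the writing events of each register. We define
$$\mathsf{po}=\mathsf{sb}^+,\qquad \mathsf{hb}=(\mathsf{po}\cup\mathsf{rf})^+,\qquad \mathsf{fr}=(\mathsf{rf}^{-1};\mathsf{mo})\setminus[E],\qquad \mathsf{ca}=\mathsf{mo}\cup\mathsf{fr}.$$
The edges of $\mathsf{ca}$ are the *coherence edges*. We write $\mathsf{poloc}$ for $\mathsf{po}$ between accesses to one register, and $\mathsf{rfe}$ for $\mathsf{rf}$ between different threads.

**Coherence.** An execution graph is *coherent* if $\mathsf{acy}(\mathsf{poloc}\cup\mathsf{rf}\cup\mathsf{ca})$. For an access $a$, let $\hat a$ be $a$ itself if $a$ is writing, and the source of $a$ if $a$ is a read. The following characterization is standard.

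**Lemma 2.** *An execution graph is coherent iff*

- *(C1) every RMW is the immediate $\mathsf{mo}$-successor of its source,*
- *(C2) $\hat a\le_{\mathsf{mo}}\hat b$ for all $(a,b)\in\mathsf{poloc}$, and*
- *(C3) $\mathsf{irr}(\mathsf{rf};\mathsf{po})$.*

*In a coherent graph, $(a,b)\in\mathsf{ca}$ iff $\hat a<_{\mathsf{mo}}b$.*

### 2.2 Memory Models

A *memory model* is a set of execution graphs, and $\mathsf{MM}\preccurlyeq\mathsf{MM}'$ denotes inclusion. For an rf-graph $G$, we write $G\models\mathsf{MM}$ if some $\mathsf{mo}$ extends $G$ to a member of $\mathsf{MM}$. The model $\mathsf{SC}$ is defined by $\mathsf{acy}(\mathsf{po}\cup\mathsf{rf}\cup\mathsf{ca})$.

A *listing* of an rf-graph is a total order of its events in which each reading event has as its source the last preceding writing event on its register. We have $G\models\mathsf{SC}$ iff $G$ has a listing that extends $\mathsf{po}$.

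**Paths, legs and shapes.** A *path* is a word $\tau_0s_1\tau_1\cdots s_m\tau_m$ with $m\ge1$. Each $\tau_i$ is a type and each *step* $s_i$ is one of $\mathsf{po},\mathsf{rf},\mathsf{rfe}$. Steps $\mathsf{rf}$ and $\mathsf{rfe}$ must lead from a writing type to a reading type. The path denotes the relation $[\tau_0];s_1;[\tau_1];\cdots;s_m;[\tau_m]$, and a set of paths denotes the union of these relations.

A *leg* is a path that starts with a writing type and ends with a $\mathsf{po}$ step into an access type. A *shape* is a sequence $(\lambda_1,\dots,\lambda_d)$ of $d\ge1$ legs. An *occurrence* of it is a closed walk along
$$\lambda_1;\mathsf{ca};\lambda_2;\mathsf{ca};\cdots;\lambda_d;\mathsf{ca}.$$
The shape is **heavy** if $d\ge2$ and some leg ends in a reading type. Some familiar litmus tests illustrate the definition.

| Test | Legs | Heavy |
|---|---|---|
| message passing | $\mathtt w\ \mathsf{po}\ \mathtt w\ \mathsf{rf}\ \mathtt r\ \mathsf{po}\ \mathtt r$, once | no |
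| 2+2W | $\mathtt w\ \mathsf{po}\ \mathtt w$, twice | no |
| store buffering | $\mathtt w\ \mathsf{po}\ \mathtt r$, twice | yes |
| independent reads of independent writes (IRIW) | $\mathtt w\ \mathsf{rf}\ \mathtt r\ \mathsf{po}\ \mathtt r$, twice | yes |

**Cycle models.** A *cycle model* is given by arbitrary sets $H,V$ of paths and an arbitrary set $S$ of shapes. It consists of the coherent graphs that satisfy $\mathsf{irr}(H)$ and $\mathsf{irr}(V;\mathsf{ca})$ and have no occurrence of a shape in $S$. Every cycle model contains $\mathsf{SC}$. We call it **light** if $S$ has no heavy shape.

**Regular models.** A *regular model* is given by finite automata for four languages $H,V,P,O$. It consists of the coherent graphs that satisfy

- $\mathsf{irr}(H)$, where $H$ is a set of paths (*causality*);
- $\mathsf{irr}(V;\mathsf{ca})$, where $V$ is a set of paths (*visibility*);
- $\mathsf{acy}(\mathsf{mo}\cup P)$, where $P$ is a set of legs ending in writing types (*propagation*);
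- no shape in $O$ occurs, where each shape in $O$ has a leg ending in a read type (*observation*).

Regular models are cycle models. Indeed, propagation forbids the closed paths obtained by concatenating legs of $P$, and the shapes whose legs are such concatenations. So a regular model is light iff no leg in $P$ ends in an RMW and every shape in $O$ has just one leg.

Taking $H=V=\mathsf{hb}$ and $P=O=\emptyset$ gives RA. Replacing $V$ by $\mathsf{rf}^?$ followed by the happens-before relation of RC20 gives that model [19]. SRA is RA with $P$ the set of all legs ending in a writing type. The model $\mathsf{SRA}^\circ$ is RA with $P$ the set of all legs ending in a write type, so it is light.

SC is regular as well. By Lemma 2, in a coherent graph $(\mathsf{rf}\cup\mathsf{ca})^+=\mathsf{rf}^+\cup\mathsf{ca};\mathsf{rf}^?$. Hence every cycle forbidden by SC can be rewritten so that each coherence edge follows a $\mathsf{po}$ edge. The same rewriting applies to TSO and PSO.

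**Heavy models.** Our lower bounds assume no syntax. The *positions* of a shape are the places in its legs where a type is written, and they lie on a cycle. A *thread class* is a maximal arc of this cycle with only $\mathsf{po}$ steps. A *register class* is a maximal arc with no $\mathsf{po}$ step. Either may be a single position. Following [23], an occurrence is *critical* if different thread classes use different threads and different register classes use different registers.

A memory model is **heavy** if it contains $\mathsf{SC}$, all its graphs are coherent, and some heavy shape has no critical occurrence in any of its graphs. A cycle model that is not light is heavy.

### 2.3 Verification Problems

**MSO and treewidth.** We use MSO over rf-graphs with the relations $\mathsf{sb}$ and $\mathsf{rf}$ and unary predicates for types, threads and registers. A model is *MSO-definable* if, for all finite sets of threads and registers, some sentence defines its consistent rf-graphs. The *treewidth* of an rf-graph is that of the undirected graph with edges $\mathsf{sb}\cup\mathsf{rf}$. Given a sentence and a number $k$, it is decidable whether some rf-graph of treewidth at most $k$ satisfies the sentence [13, 11].

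**Implementations.** We use the register machines of [1], extended with types. A *machine* is a finite transition system with an initial state and finitely many *cells*, each assigned to a register. A cell is initially empty and may later hold a writing event.

A transition either copies a cell into another cell of the same register, or emits an event with a given thread, type and register. A reading event takes its source from a specified cell of its register, which must be nonempty. A writing event is stored in a specified cell of its register. Every finite run thus generates an rf-graph.

**Lemma 3.** *The graphs generated by a machine with $t$ threads and $c$ cells have treewidth at most $t+c$. It is decidable whether they all satisfy a given MSO sentence.*

**Problems.** For a fixed model $\mathsf{MM}$ we consider three problems.

- *Testing:* given an rf-graph $G$, does $G\models\mathsf{MM}$?
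- *Conformance:* given a machine, does $G\models\mathsf{MM}$ for every $G$ it generates?
- *Bounded-treewidth verification:* given finite sets of threads and registers, a sentence $\varphi$ and a number $k$, does some $G\models\mathsf{MM}$ of treewidth at most $k$ satisfy $\varphi$?

The last problem covers programs too, since the executions of a finite-state program can be described within $\varphi$ [11].

## 3 The MSO Axiomatization of Light Models

Let $\mathsf{MM}$ be light and regular. We move the one-leg shapes of $O$ into $V$, so that $O=\emptyset$. Let $D$ be the set of pairs $(\hat a,\hat b)$, where $a$ and $b$ access the same register and either $(a,b)\in\mathsf{po}$, or $a$ is writing and $(a,b)\in V$. The relation $D$ depends only on the rf-graph.

**RMW chains.** Suppose that $\mathsf{rf}$ is acyclic and no two RMWs share a source. Then the writing events split into *chains*, each consisting of a write followed by RMWs linked by $\mathsf{rf}$. Let $\mathrm{hd}(a)$ be the write that starts the chain of $a$, and put
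$$Q=\{(\mathrm{hd}(a),\mathrm{hd}(b)) : (a,b)\in D\cup P\}.$$

Contracting chains is the technique used for RA and RC20 in [24, 11]. It is compatible with propagation because the legs of a light model enter a chain only at its head.

**Lemma 4.** *An rf-graph is consistent in $\mathsf{MM}$ iff*

- *(L1) $\mathsf{irr}(H)$, $\mathsf{irr}(\mathsf{rf};\mathsf{po})$, $\mathsf{acy}(\mathsf{rf})$, and no two RMWs share a source;*
- *(L2) $\mathsf{irr}(D;\mathsf{rf}^+)$ and $\mathsf{irr}(P;\mathsf{rf}^*)$; and*
- *(L3) $Q$ is acyclic after its self-loops are removed.*

These conditions concern regular paths in the rf-graph, which gives all our upper bounds.

**Theorem 5.** *Every light regular model is MSO-definable. Its testing problem is solvable in $O(n^2)$ time on $n$ events, its conformance problem is in PSPACE, and its bounded-treewidth verification problem is decidable.*

## 4 Simulating Locks in Heavy Models

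### 4.1 Lock Traces

A *lock trace* $T$ consists of

- finitely many disjoint *processes*, each a finite sequence of *points*;
- *edges* $p\to q$ between distinct points; and
- *sections* $(\ell,s,e)$, where $\ell$ is a *lock* and $s\le e$ are points of one process.

Two sections $(\ell,s,e)$ and $(\ell,s',e')$ are *disjoint* in an order if $e<s'$ or $e'<s$. We require that distinct sections of one process on one lock be disjoint in the order of that process.

A *schedule* of $T$ is a total order on its points that respects the processes and the edges, and in which any two distinct sections on the same lock are disjoint.

**Theorem 6.** *For every heavy model $\mathsf{MM}$ there is a polynomial-time map $\mathrm{enc}$ from lock traces to rf-graphs of linear size such that*
$$T\text{ has a schedule}\iff \mathrm{enc}(T)\models\mathsf{SC}\iff\mathrm{enc}(T)\models\mathsf{MM}.$$

A weak model provides no global order of events, but it does order the writes to each single register. We therefore represent every point by a write to one *clock* register $z$, and read the schedule off $\mathsf{mo}$ on $z$. We cut the heavy shape into two parts. Each section executes the first part when it starts and the second when it ends. If two sections on one lock overlap, the first part of one and the second part of the other form the forbidden cycle.

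### 4.2 The Encoding

**Cutting the shape.** Fix a heavy shape $\sigma$ that has no critical occurrence in $\mathsf{MM}$. Rotate it so that its last leg ends in a reading type. Let $\alpha$ be its first leg, and let $\beta$ consist of the other legs and the $\mathsf{ca}$ steps between them. Then $\sigma$ is the cycle $\alpha;\mathsf{ca};\beta;\mathsf{ca}$.

Write $\alpha^-,\alpha^+$ for the first and last positions of $\alpha$, and similarly $\beta^-,\beta^+$. The position $\beta^+$ is reading. The leg $\alpha$ begins with a possibly empty run of $\mathsf{rf}$ or $\mathsf{rfe}$ steps. Let $\alpha^*$ be the last writing position of this run, which may be $\alpha^-$ itself.

**Threads and registers.** Both $\alpha$ and $\beta$ contain a $\mathsf{po}$ step. So the register class containing $\beta^+$ and $\alpha^-$ differs from the one containing $\alpha^+$ and $\beta^-$. For a section on lock $\ell$, the first class uses a register named $\ell$ and the second uses $z$. Every other register class of accesses has its own fixed *auxiliary* register.

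Each process $\pi$ has its own thread for every thread class of $\sigma$, and one more thread $o_\pi$, its *observer*. A process and a lock thus determine a thread, a type and a register for every position of $\sigma$.

**Bursts.** The *burst* of a point $p$ of process $\pi$ is the following sequence of events.

1. The observer $o_\pi$ writes to $z$ and to every auxiliary register.
2. For each section starting at $p$, on lock $\ell$ say, $o_\pi$ writes to $\ell$. Then follows one new event for each position of $\alpha$, in order.
3. The observer writes to $z$. This event is $\mathrm{tick}(p)$.
4. For each section ending at $p$, there is one new event for each position of $\beta$, in order.

In addition, immediately after every writing event of the burst, $o_\pi$ reads the register just written.

Let $\mathrm{seq}(\pi)$ be the concatenation of the bursts of $\pi$. In $\mathrm{enc}(T)$, the threads of $\pi$ are ordered as in $\mathrm{seq}(\pi)$. The source of each reading event is the last preceding writing event on its register *within* $\mathrm{seq}(\pi)$. Finally, for each edge $p\to q$, a new thread reads from $\mathrm{tick}(p)$ and then from $\mathrm{tick}(q)$.

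**Example.** For store buffering, a section $I$ starts with $\mathtt w_I(\ell),\mathtt r_I(z)$ in one thread. It ends with $\mathtt w_I(z),\mathtt r_I(\ell)$ in another, where $\mathtt r_I(\ell)$ reads from $\mathtt w_I(\ell)$. Suppose that $\mathtt w_I(\ell)<_{\mathsf{mo}}\mathtt w_J(\ell)$, but on the clock $J$ starts before $I$ ends. Then
$$\mathtt w_J(\ell)\xrightarrow{\mathsf{po}}\mathtt r_J(z)\xrightarrow{\mathsf{fr}}\mathtt w_I(z)\xrightarrow{\mathsf{po}}\mathtt r_I(\ell)\xrightarrow{\mathsf{fr}}\mathtt w_J(\ell).$$

### 4.3 Correctness

We state the properties of the encoding for an arbitrary rf-graph $G$, because Section 5.3 needs this generality.

For an access $a$ and a writing event $b\ne\hat a$ on the same register, write $a\lhd b$ if some thread has a read from $\hat a$ and a later read from $b$. By Lemma 2, in every coherent extension of $G$,
$$a\lhd b\ \text{ implies }\ \hat a<_{\mathsf{mo}}b,\ \text{ and hence }\ (a,b)\in\mathsf{ca}.\tag{1}$$

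We say that $G$ *certifies* $T$ if there is an injective map $\mathrm{tick}$ from points to writes on $z$ with two properties.

- If $q$ is the successor of $p$ in a process, or $p\to q$ is an edge, then $\mathrm{tick}(p)\lhd\mathrm{tick}(q)$.
- For each section $I=(\ell,s,e)$ of a process $\pi$, each position $\gamma$ of $\sigma$ has an event $\gamma_I$ with the thread, type and register determined by $\pi$ and $\ell$. These events realize the steps inside $\alpha$ and $\beta$, with $\lhd$ in place of $\mathsf{ca}$. Moreover,
$$\alpha^+_I\lhd\mathrm{tick}(s),\qquad \mathrm{tick}(e)\lhd\beta^-_I,\qquad(\alpha^*_I,\beta^+_I)\in\mathsf{rf}.$$

**Lemma 7.** *If $G$ certifies $T$ and $G\models\mathsf{MM}$, then $T$ has a schedule.*

**Lemma 8.** *The graph $\mathrm{enc}(T)$ certifies $T$. If $T$ has a schedule, then $\mathrm{enc}(T)\models\mathsf{SC}$.*

Theorem 6 follows from these two lemmas and $\mathsf{SC}\preccurlyeq\mathsf{MM}$.

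## 5 The Frontier

### 5.1 Testing

Two sections on a fresh lock can enforce a disjunction "$p<q$ or $p'<q'$" on any four points. Such disjunctions express the NP-complete Betweenness problem [21].

**Theorem 9.** *Testing is NP-hard for every heavy model.*

### 5.2 Conformance and Non-Definability

We now build a trace that has a schedule exactly when two words differ. Let $u=u_1\cdots u_n$ and $v=v_1\cdots v_m$ be nonempty words over $\{0,1,\#\}$ in which adjacent letters are distinct.

**Races.** The *race* of $(u,v)$ uses the letters as locks and has two processes. The *leader* has points $a_0,\dots,a_n$ and sections $(u_i,a_{i-1},a_i)$. The *follower* has points $b_1,\dots,b_m$ and sections $(v_j,b_j,b_j)$. There is one edge, $a_0\to b_1$. If $u=v$, the follower cannot finish first. If $u$ is not a subsequence of $v$, it can.

The trace $T_{\ne}(u,v)$ consists of the race of $(u,v)$ and the race of $(v,u)$, on separate locks. The second race has points $a'_0,\dots,a'_m$ and $b'_1,\dots,b'_n$. We add the edges $b_m\to a'_m$ and $b'_n\to a_n$, which force at least one follower to finish before its leader.

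**Lemma 10.** *The trace $T_{\ne}(u,v)$ has a schedule iff $u\ne v$.*

Each process depends on just one of the two words, and there are only four edges. A machine can therefore generate the encoding while producing $u$ and $v$ at different speeds. This gives a reduction from Post's Correspondence Problem (PCP).

**Theorem 11.** *For every heavy model $\mathsf{MM}$ there are fixed finite sets of threads and registers, and a number $k$, such that over these sets*

1. *conformance is undecidable, and*
2. *no MSO sentence agrees with $\mathsf{MM}$ on all rf-graphs of treewidth at most $k$.*

### 5.3 Bounded-Treewidth Verification

Non-definability alone does not make verification undecidable. The SC-consistent rf-graphs are those generated by a machine with one cell per register, so their MSO theory is decidable by Lemma 3. A small amount of weak behavior changes this.

**Store buffering.** A model *buffers stores* if it has a read type and a write type, called *plain*, with the following property. An rf-graph is consistent whenever it has a listing that respects $\mathsf{po}$ with one exception: in threads with only plain events, a read may be listed before $\mathsf{po}$-earlier writes to other registers. Such a listing is a TSO execution, so TSO and all weaker models buffer stores.

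**Testing equality.** Let $u,v$ be words of lengths $n,m$, each consisting of a binary word followed by an end marker $\dashv$. The trace $T_=(u,v)$ has two processes, $a_0,\dots,a_{n+2}$ and $b_0,\dots,b_{m+2}$, and the edges $a_0\to b_0\to a_1$. Its sections are

- $(i\bmod3,\ a_i,a_{i+1})$ for $0\le i\le n+1$;
- $((i+2)\bmod3,\ b_i,b_{i+1})$ for $0\le i\le m+1$;
- $(\langle c,j\bmod2\rangle,\ a_j,a_{j+1})$ for $1\le j\le n$ and every letter $c\ne u_j$;
- $(\langle v_j,j\bmod2\rangle,\ b_j,b_j)$ for $1\le j\le m$.

The first two groups make the processes alternate, and the last two compare their letters.

**Lemma 12.** *The trace $T_=(u,v)$ has a schedule iff $u=v$.*

A solution of PCP needs two matchings between the processes, one for letters and one for indices. Together they can have unbounded treewidth. Here the letter matching exists only in $\mathsf{mo}$, so it adds no edges to the rf-graph. The index matching can be carried by buffered writes, and on its own it has bounded treewidth.

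**Theorem 13.** *For every heavy model that buffers stores, bounded-treewidth verification is undecidable, even for fixed sets of threads and registers and a fixed $k$.*

### 5.4 The Dichotomy

**Proof of Theorem 1.** A light cycle model contains $\mathsf{SRA}^\circ$. Indeed, a closed path violates $\mathsf{irr}(\mathsf{hb})$. A violation of visibility, or an occurrence of a one-leg shape, violates $\mathsf{irr}(\mathsf{hb};\mathsf{ca})$. In any other non-heavy shape all legs end in writes, so an occurrence is a cycle in $\mathsf{mo}\cup\mathsf{hb};[\mathsf W]$.

A heavy model does not contain $\mathsf{SRA}^\circ$. Otherwise $\mathsf{SRA}^\circ$ would be heavy too, and Theorem 11 would contradict Theorem 5.

So a cycle model contains $\mathsf{SRA}^\circ$ iff it is light, and otherwise it is heavy. The two columns now follow from Theorems 5, 9, 11 and 13. Testing for a regular model is in NP, since one can guess $\mathsf{mo}$ and check the axioms by graph search. Lightness amounts to emptiness tests on the automata for $P$ and $O$. ∎

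**Corollary 14.** *None of SC, TSO, PSO, SRA with RMWs, Armv8, POWER and RC11 is MSO-definable. Each has NP-hard testing and undecidable conformance. All except SC have undecidable bounded-treewidth verification.*

Indeed, these models are coherent and contain SC. The first three forbid IRIW. SRA forbids the shape with two legs $\mathtt w\ \mathsf{po}\ \mathtt{rmw}$. Armv8 [22], POWER [2] and RC11 [17] forbid store buffering with a full fence in each leg. For these three it suffices to use their fragments with plain (in RC11, relaxed) accesses and full fences. All the listed models other than SC allow the TSO executions of the fragment used.

**Multi-copy atomicity.** IRIW is heavy, which accounts for the link suggested in [11]. The link goes in one direction only: the cycle model that forbids just store buffering allows IRIW and is still not MSO-definable.

**The need for a format.** The right column of Theorem 1 holds for all cycle models, but the left column does not. It can fail once there are two independent propagation axioms.

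**Proposition 15.** *Let $\mathtt w_1,\mathtt w_2$ be two write types and let $P_i=[\mathtt w_i];\mathsf{po};[\mathtt w_i]$. The light cycle model defined by coherence, $\mathsf{acy}(\mathsf{mo}\cup P_1)$ and $\mathsf{acy}(\mathsf{mo}\cup P_2)$ has NP-hard testing.*

## 6 Related Work

**MSO and weak memory.** The closest work is that of Conrado and Pavlogiannis [11], whose setting we adopt. Lemma 4 generalizes their axiomatizations of coherent models, and the treewidth bound of Lemma 3 follows their argument for SC. Their positive result for Weak Release/Acquire is outside our scope, because that model is not coherent. Conrado, Spengler, Atig and Pavlogiannis [12] place robustness in PSPACE for all prefix-closed models definable in Kleene algebra with tests. There the modification order is part of the graph. Our results describe when it can be left out.

**Testing.** NP-hardness on rf-graphs was known for individual models, including SC [15] and SRA [24]. For RA and RC20, the algorithms of [24] are faster than our generic one when there are few threads. Biswas and Enea [7] classify six transactional isolation levels, and find those up to causal consistency tractable and the stronger ones NP-complete.

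The idea of proving hardness for a whole interval of models, with SC-consistent positive instances, is the *range reduction* of Furbach et al. [14]. That work and [10] concern inputs in which $\mathsf{rf}$ is not given. Critical sections are treated as write–read pairs under SC in [20]. Theorem 6 obtains mutual exclusion from an arbitrary heavy cycle.

**Implementations.** Alur, McMillan and Peled [3] proved that SC is undecidable for finite-state implementations whose control may depend on data. Data independence restores decidability for causal consistency [8]. Abdulla et al. [1] prove PSPACE-completeness for RA and SRA on RMW-free register machines, and PSPACE-hardness for SC. Theorem 5 extends their upper bound to all light regular models, and Theorem 11 shows that it extends to no heavy model. Obtaining equality of words from two subsequence tests, as in Lemma 10, is a familiar device in this area [4].

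**Availability.** Variants of causal consistency are also the strongest models that admit highly available distributed implementations [18, 5], and availability has been characterized by freedom from arbitration [6]. Those theorems concern which models can be implemented without coordination. Ours places a similar boundary on which models can be defined, tested and verified.

## 7 Conclusion

For regular memory models, MSO-definability, tractable testing and decidable conformance have one boundary, the model $\mathsf{SRA}^\circ$. Given store buffering, bounded-treewidth verification has the same boundary. The common cause is that any forbidden heavy cycle lets the hidden modification order schedule locks. We leave open the classification of light cycle models outside the regular format, and of models without coherence.

## A Proofs of Section 2

**Proof of Lemma 2.** Suppose the graph is coherent. Then (C3) is immediate. An RMW $u$ is $\mathsf{mo}$-after its source, since otherwise $\mathsf{rf}\cup\mathsf{mo}$ has a cycle. A writing event $w$ strictly between them would give the cycle $u\xrightarrow{\mathsf{fr}}w\xrightarrow{\mathsf{mo}}u$. This proves (C1). If $(a,b)\in\mathsf{poloc}$ and $\hat b<_{\mathsf{mo}}\hat a$, then $b\xrightarrow{\mathsf{ca}}\hat a\xrightarrow{\mathsf{rf}^?}a\xrightarrow{\mathsf{poloc}}b$ is a cycle. This proves (C2).

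Under (C1), the $\mathsf{fr}$-successors of an RMW are exactly its $\mathsf{mo}$-successors. This gives the last claim of the lemma.

Now assume (C1)–(C3). Rank each writing event by its position in $\mathsf{mo}$, and each read by the position of its source plus $1/2$. Edges of $\mathsf{rf}\cup\mathsf{ca}$ strictly increase the rank. By (C2) and (C3), so do edges of $\mathsf{poloc}$, except those between two reads with the same source, which preserve it. A cycle would therefore consist of $\mathsf{po}$ edges only, which is impossible. ∎

**Proof of Lemma 3.** For each step of a run, form a bag containing the event emitted at that step (if any), the last earlier event of each thread, and the contents of all cells before the step. A bag has at most $t+c+1$ events. Every edge lies in the bag of its target. An event that is neither last in its thread nor held in a cell never reappears, so the bags containing any event are consecutive. The bags thus form a path decomposition of width at most $t+c$.

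The runs form a regular language over the alphabet of transitions. On such a word, $\mathsf{sb}$ is first-order definable. The relation $\mathsf{rf}$ is MSO-definable, using for each cell the set of positions at which it holds a given event. A sentence about the generated graph hence translates into one about the word. MSO sentences on words effectively define regular languages [9], and inclusion of regular languages is decidable. ∎

## B Proofs of Section 3

**Proof of Lemma 4.** By Lemma 2, coherence and $\mathsf{irr}(V;\mathsf{ca})$ together are equivalent to (C1), (C3) and $D\subseteq\mathsf{mo}^?$.

Suppose that $\mathsf{mo}$ witnesses consistency. Then (L1) holds, and by (C1) every chain is an interval of $\mathsf{mo}$. Condition (L2) follows from $D\subseteq\mathsf{mo}^?$ and $\mathsf{acy}(\mathsf{mo}\cup P)$. For (L3), let $a$ and $b$ lie in different chains.

- If $(a,b)\in D$, then $\mathrm{hd}(a)<_{\mathsf{mo}}\mathrm{hd}(b)$, because chains are intervals.
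- If $(a,b)\in P$, then $b$ is a write, so $\mathrm{hd}(a)\xrightarrow{\mathsf{mo}^?}a\xrightarrow{P}b=\mathrm{hd}(b)$.

Every edge of $Q$ other than a self-loop thus lies in the acyclic relation $(\mathsf{mo}\cup P)^+$.

Conversely, assume (L1)–(L3). By (L3), the heads of all chains, over all registers, have a total order that respects the non-loop edges of $Q$. Replace each head by its chain. This gives a total order $<$ on the writing events. Let $\mathsf{mo}$ be its restriction to pairs on the same register. Then (C1) holds by construction, and (C3) and $\mathsf{irr}(H)$ hold by (L1).

Let $(a,b)\in D\cup P$. If $a$ and $b$ lie in different chains, then $a<b$. If they lie in one chain and $(a,b)\in D$, then $a\le b$ by (L2). A pair in $P$ cannot lie in one chain, since $b$ would be its head, contradicting (L2). Hence $D\subseteq\mathsf{mo}^?$, and $\mathsf{mo}\cup P$ is contained in $<$. All axioms hold. ∎

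**Proof of Theorem 5.** Given finite sets of threads and registers, all relations in Lemma 4 are denoted by regular expressions over $\mathsf{sb}$, $\mathsf{rf}$, $\mathsf{rf}^{-1}$ and unary predicates. For instance, $\mathrm{hd}$ is $(\mathsf{rf}^{-1})^*;[\mathsf W]$. The conditions "same register" and "different thread" are unions over registers and threads, so the expressions have polynomial size.

A failure of (L1)–(L3) takes one of two forms, where $R$ is one of these expressions.

- Some event $a$ has $(a,a)\in R$.
- Two distinct events $a,b$ have $(a,b),(b,a)\in R$.

The second form is used with $R=Q^+$, and with $R=\mathsf{rf}^{-1};\mathsf{rf}$ restricted to RMWs.

*Definability.* The relation denoted by a regular expression is reachability in the product of the graph with an automaton. It is MSO-definable with one set variable per state. So we can construct a sentence defining consistency. Conjoining it with $\varphi$ reduces bounded-treewidth verification to MSO satisfiability on bounded treewidth.

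*Testing.* The products of the graph with the fixed automata for $H$, $V$ and $P$ have $O(n)$ edges, once $\mathsf{po}$ is replaced by $\mathsf{sb}^+$. One search from each event computes these relations in $O(n^2)$ time. The rest of (L1)–(L3) can be checked within the same bound.

*Conformance.* Write a run as a word of transitions, with one or two marked positions. A two-way nondeterministic automaton with polynomially many states can walk in the generated graph. It follows $\mathsf{sb}$ by scanning for the next event of the same thread. It follows $\mathsf{rf}$ or $\mathsf{rf}^{-1}$ by tracking one cell forwards or backwards through the copy transitions. It can therefore check that the marked events witness a failure.

This automaton has an equivalent one-way automaton whose states have polynomial size and whose transitions can be checked in polynomial space [25]. Being a run is checked in parallel, by storing the machine state and the set of nonempty cells. Nonemptiness of the product is decidable in nondeterministic polynomial space, hence in PSPACE. ∎

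## C Proofs of Section 4

**Proof of Lemma 7.** Fix a witnessing $\mathsf{mo}$, and order the points by the $\mathsf{mo}$-order of their ticks. By (1), this order respects processes and edges. In particular, sections of one process on one lock are disjoint. It remains to consider sections $I=(\ell,s,e)$ and $J=(\ell,s',e')$ of different processes.

Among the events $\alpha^-_I,\dots,\alpha^*_I$, each one after the first is an RMW reading from its predecessor. By (C1), they form an interval of $\mathsf{mo}$ on $\ell$. The same holds for $J$. The two intervals share no event, as they use different threads. By symmetry we may assume $\alpha^*_I<_{\mathsf{mo}}\alpha^-_J$. The event $\beta^+_I$ reads from $\alpha^*_I$ and is not in the thread of $\alpha^-_J$, so
$$(\beta^+_I,\alpha^-_J)\in\mathsf{fr}\subseteq\mathsf{ca}.$$

Suppose that $s'<e$. By (1),
$$\widehat{\alpha^+_J}<_{\mathsf{mo}}\mathrm{tick}(s')<_{\mathsf{mo}}\mathrm{tick}(e)<_{\mathsf{mo}}\beta^-_I,$$
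so $(\alpha^+_J,\beta^-_I)\in\mathsf{ca}$ by Lemma 2. The $\mathsf{ca}$ steps inside $\beta$ also hold, by (1). Thus the events of $\alpha$ for $J$ and the events of $\beta$ for $I$ form an occurrence of $\sigma$.

No thread class meets both $\alpha$ and $\beta$, so different thread classes use different threads. Different register classes use different registers by construction. The occurrence is therefore critical, a contradiction. Hence $e<s'$, and the sections are disjoint. ∎

**Proof of Lemma 8.** We first determine the sources in $\mathrm{seq}(\pi)$. Consider $\beta^+_I$ for a section $I=(\ell,s,e)$ of $\pi$. No other section of $\pi$ on $\ell$ starts or ends at a point from $s$ to $e$ inclusive. So the last writing event on $\ell$ before $\beta^+_I$ is $\alpha^*_I$, and this is its source. Every other reading event of $\mathrm{seq}(\pi)$ has its source in its own burst. For observer reads this is immediate, and for the rest it is ensured by the observer writes in items 1 and 2.

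*Certification.* The $\mathsf{po}$ steps hold by the assignment of threads. Two positions joined by an $\mathsf{rf}$ or $\mathsf{rfe}$ step use the same register and different threads, and only an observer read separates their events. So these steps hold too.

The observer reads from all writing events of $\mathrm{seq}(\pi)$, in order. Hence $a\lhd b$ whenever an access $a$ precedes, in $\mathrm{seq}(\pi)$, a writing event $b$ on the same register. This gives every required instance of $\lhd$ within a process. The edge threads give the remaining ones.

*Consistency.* Concatenate all bursts in the order of a schedule. Insert each read of an edge thread directly after the tick it reads from. This order extends $\mathsf{po}$. We show that it is a listing.

Bursts are not interleaved, so it suffices to consider $\beta^+_I$ for a section $I=(\ell,s,e)$. A writing event on $\ell$ between $\alpha^*_I$ and $\beta^+_I$ would have to come from another process. It would lie in the burst of an endpoint of another section on $\ell$, and this endpoint would be scheduled between $s$ and $e$. That contradicts disjointness. ∎

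## D Proofs of Section 5

**Proof of Theorem 9.** A Betweenness instance is a finite set $X$ with triples $(a,b,c)$ of distinct elements. It asks for a total order on $X$ with $a<b<c$ or $c<b<a$ for each triple, and is NP-complete [21]. The condition for a triple is equivalent to
$$(a<b\ \lor\ c<b)\ \land\ (b<a\ \lor\ b<c).$$

Make each element of $X$ a one-point process. For each disjunction $p<q\lor p'<q'$, add a fresh lock $\ell$, two processes $s,e$ and $s',e'$, and the sections $(\ell,s,e)$ and $(\ell,s',e')$. Add the edges
$$p\to e,\qquad s'\to q,\qquad p'\to e',\qquad s\to q'.$$

In a schedule, either $e<s'$, which gives $p<q$, or $e'<s$, which gives $p'<q'$.

Conversely, take an order on $X$ satisfying all disjunctions. If $p<q$, place $s$ before all of $X$ and $e'$ after all of $X$. Place $e$ and then $s'$ between $p$ and the next element of $X$. All constraints of this disjunction are then met. The case $p'<q'$ is symmetric. Different disjunctions share no lock and no added point, so we obtain a schedule. Theorem 6 completes the reduction. ∎

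**Proof of Lemma 10.** Let $u=v$, and consider a schedule of the race. If $a_{i-1}<b_i$, then disjointness on lock $u_i$ gives $a_i<b_i$, and so $a_i<b_{i+1}$ when $i<n$. Starting from $a_0<b_1$, we get $a_n<b_m$. Likewise $a'_m<b'_n$. With the two added edges,
$$a_n<b_m<a'_m<b'_n<a_n,$$
so $T_\ne(u,v)$ has no schedule.

Let $u\ne v$. Then one word is not a subsequence of the other. By symmetry, assume that $u$ is not a subsequence of $v$. Put $j_0=0$, and let $j_i$ be the least index above $j_{i-1}$ with $v_{j_i}=u_i$. Let $r\le n$ be the first index for which $j_r$ does not exist, and set $j_r=m+1$.

Order the first race as follows. Start with $a_0$, followed by $b_1,\dots,b_m$. For $1\le i<r$, insert $a_i$ directly before $b_{j_i}$. Put $a_r,\dots,a_n$ at the end.

For $i\le r$, the follower points between $a_{i-1}$ and $a_i$ are the $b_j$ with $j_{i-1}\le j<j_i$. None of them uses lock $u_i$. For $j>j_{i-1}$ this holds by the choice of $j_i$, and for $j=j_{i-1}\ge1$ it holds because $v_j=u_{i-1}\ne u_i$. The later sections of the leader contain no follower point. So this is a schedule of the first race, with $b_m<a_n$.

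Directly after $b_m$, insert the whole second race, with its leader first and then its follower. Both added edges are respected. ∎

We use the following undecidable form of PCP. Given non-erasing morphisms $g,h\colon\Gamma^*\to\{0,1\}^*$, decide whether $g(w)=h(w)$ for some nonempty $w$.

**Proof of Theorem 11.** Given $g,h$, replace each letter $c$ in their images by $c\#$. This preserves the solutions and makes adjacent letters distinct. We build a machine whose maximal finite runs generate exactly the graphs $\mathrm{enc}(T_\ne(g(w),h(w)))$ for nonempty $w$.

The machine has one cell for each process $\pi$ and each register. This cell holds the last writing event on that register emitted so far for $\mathrm{seq}(\pi)$, so it supplies the correct sources. Eight more cells receive copies of the ticks at the endpoints of the four edges. For the last point of a follower, the cell is overwritten at each tick of that follower.

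The machine guesses $w$ one letter at a time. For each letter it extends $u=g(w)$ and $v=h(w)$, and emits the corresponding bursts of the four processes. On producing $u_i$, it emits the bursts of $a_{i-1}$ and $b'_i$. These depend only on $u_i$ and on the preceding letter, if any. The letters of $v$ are handled symmetrically. After at least one letter, the machine may stop guessing. It then emits the last bursts of the two leaders, followed by the four edge threads. Finite control suffices, and every run extends to a maximal finite one.

If $w$ is a solution, the corresponding graph is inconsistent, by Lemma 10 and Theorem 6. If there is no solution, every maximal finite run generates an SC-consistent graph. A prefix of such a run generates a subgraph closed under $\mathsf{po}$- and $\mathsf{rf}$-predecessors. Restricting the listing shows that this subgraph is SC-consistent too. So the machine conforms to $\mathsf{MM}$ iff the instance has no solution. This proves item 1.

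The threads, registers and cells do not depend on the instance. By Lemma 3, all generated graphs have treewidth at most some fixed $k$. A sentence agreeing with $\mathsf{MM}$ on treewidth at most $k$ would, again by Lemma 3, make conformance decidable for these machines. This proves item 2. ∎

**Proof of Lemma 12.** Consider a schedule. We show by induction that $a_j<b_j<a_{j+1}$ for all $j\le\min(n,m)$. The edges give the case $j=0$. Assume the claim for some $j<\min(n,m)$.

- The sections from $a_j$ to $a_{j+1}$ and from $b_{j+1}$ to $b_{j+2}$ use the same lock. Since $a_j<b_{j+2}$, we get $a_{j+1}<b_{j+1}$.
- The sections from $b_j$ to $b_{j+1}$ and from $a_{j+2}$ to $a_{j+3}$ use the same lock. Since $b_j<a_{j+3}$, we get $b_{j+1}<a_{j+2}$.

So $b_j$ lies between $a_j$ and $a_{j+1}$, and the last two groups of sections force $u_j=v_j$ for $1\le j\le\min(n,m)$. The end markers then give $u=v$.

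Conversely, let $u=v$, and take the order $a_0,b_0,a_1,b_1,\dots$. The first-group section starting at $a_i$ uses lock $i\bmod 3$. The only second-group sections it meets start at $b_{i-1}$ and $b_i$, and they use locks $i+1$ and $i+2$ modulo 3. The point $b_j$ lies only in third-group sections that start at $a_j$, and none of these uses the letter $v_j=u_j$. So this order is a schedule. ∎

**Proof of Theorem 13.** We use the threads and registers of $\mathrm{enc}(T_=(\cdot,\cdot))$, and call the two observers $o_1,o_2$. We add threads $t_0,t_1,t_2$ and registers $f_0,f_1,f_2$. Call two events *linked* if one write to $f_0$ reaches both along $\mathsf{rf};\mathsf{sb};\mathsf{rf};\mathsf{sb}$.

*The sentence.* Given $g,h$, let $\varphi$ assert that there are sets $A$ and $B$ of writes to $z$, in threads $o_1$ and $o_2$ respectively, and a labelling of them with the following properties.

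1. In program order, $A$ is a sequence $a_0,\dots,a_{n+2}$. The labels of $a_1,\dots,a_n$ spell $u=g(w){\dashv}$ for some nonempty $w$. The first letter of each factor $g(w_j)$ is *marked* with the index $w_j$.
2. Likewise, $B$ is a sequence $b_0,\dots,b_{m+2}$ that spells $v=h(w'){\dashv}$, with the first letter of each factor marked with its index.
3. Being linked is a bijection between the marked events of $A$ and those of $B$, and it preserves program order and indices.
4. The graph certifies $T_=(u,v)$, with $A$ and $B$ as the ticks.

This is expressible in MSO. The labelling is given by set variables. Properties 1 and 2 are regular conditions on words, and property 3 is first-order over $\mathsf{sb},\mathsf{po},\mathsf{rf}$. For property 4, the sections starting at a point are determined by its label and its index modulo 6, apart from the first and last few points. Each section requires the existence of a fixed number of events satisfying a first-order condition over $\mathsf{po}$ and $\mathsf{rf}$.

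*From a graph to a solution.* Suppose that $G\models\mathsf{MM}$ satisfies $\varphi$. Property 3 gives $w=w'$. Property 4 and Lemmas 7 and 12 give $u=v$. Hence $g(w)=h(w)$.

*From a solution to a graph.* Let $w$ be a solution, put $u=g(w){\dashv}$, and start from $\mathrm{enc}(T_=(u,u))$. Mark the ticks of the two processes according to the factorizations given by $g$ and $h$. For $j=1,\dots,|w|$ in turn, add the following plain events.

- Thread $t_0$ writes to $f_0$.
- For $i=1,2$, thread $t_i$ reads from this write and then writes to $f_i$.
- The observer $o_i$ reads from that write to $f_i$, immediately before its $j$-th marked tick.

The resulting graph $G_w$ satisfies $\varphi$, by construction and Lemma 8.

To see that $G_w\models\mathsf{MM}$, first list the writes of $t_0$ in order, each followed by its two reads. Continue with a listing of $\mathrm{enc}(T_=(u,u))$ that extends $\mathsf{po}$, which exists by Lemmas 8 and 12. Directly before each marked tick, insert the corresponding write to $f_i$ and the observer's read of it. This is a listing of $G_w$. It violates $\mathsf{po}$ only in $t_1$ and $t_2$, where reads of $f_0$ precede earlier writes to $f_i$. Since $\mathsf{MM}$ buffers stores, $G_w\models\mathsf{MM}$.

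It remains to bound the treewidth. The graph $G_w$ is generated by a machine with one cell for each process and register, one cell for each $f_i$, and three cells for the ticks of $a_0,b_0,a_1$. The machine first emits the bursts of $a_0$ and $b_0$. For each $j$, it emits the $j$-th events of $t_0,t_1,t_2$, and then the bursts of the $j$-th factor of each process, with the added observer reads. It finishes with the remaining bursts and the two edge threads. By Lemma 3, the treewidth of $G_w$ is at most a constant $k$ that is independent of $g$, $h$ and $w$.

Thus the PCP instance has a solution iff some $G\models\mathsf{MM}$ of treewidth at most $k$ satisfies $\varphi$. ∎
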